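\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\title[Freezing in decaying Burgers turbulence]{A proof of the freezing transition in\protect\\ decaying Burgers turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fyodorov, Le Doussal, and Rosso predicted in 2010 that the Burgers equation
with a logarithmically correlated Gaussian initial potential has a phase
transition at a positive viscosity. Above this viscosity the rescaled
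velocity should become Gaussian at large times. Below it, the moments should
be those of a Hermite ensemble with negative coupling and a fractional
number of particles. We prove both predictions for a class of smooth
potentials, at every viscosity including zero. Integration by parts at the
critical viscosity gives a linear recurrence that determines all moments in
the frozen phase. Solving it identifies the limit law with the mean spectral
measure of a Jacobi matrix with independent entries.
\end{abstract}
\maketitle

\section{Introduction}

Decaying Burgers turbulence is the study of the equation
\begin{equation}\label{eq:burgers}
 \partial_tv+v\,\partial_xv=\nu\,\partial_x^2v,
 \qquad v(x,0)=V'(x),
\end{equation}
with a random potential $V$. The law of the velocity is known exactly in only
a few cases. The classical ones, all inviscid, are short-range
potentials~\cite{kida}, white-noise initial velocity~\cite{fm}, and Brownian
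initial velocity~\cite{bertoin}. In 2010, Fyodorov, Le Doussal, and
Rosso~\cite{flr} considered Gaussian potentials with logarithmic
correlations, for which the viscosity survives the large-time rescaling. They
predicted a freezing transition at a critical viscosity and proposed the law
of the velocity on both sides of it. Their derivation uses the replica method,
an ansatz for replica symmetry breaking, and a conjectural continuation of a
duality of Desrosiers~\cite{desrosiers}.

Rhodes and Vargas discuss this prediction in their survey of Gaussian
multiplicative chaos~\cite[Section~5.5]{rv}. Madaule, Rhodes, and
Vargas~\cite{mrv} proved that low-temperature Gibbs measures of logarithmically
correlated fields converge to atomic measures built from critical chaos.
Their theorem describes the structure of the frozen phase, but it does not
evaluate the law of the velocity. Exact laws for chaos on the circle were
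proved by Remy~\cite{remy} and by Chhaibi and Najnudel~\cite{cn}, and further
predictions for the position of a minimum were made in~\cite{fl}. To our
knowledge, the predicted velocity law has remained unproved. Here we prove it
for every $\nu\geq0$.

Fix a smooth, even, positive definite function $k\colon\R\to[0,1]$ that is
supported in $[-1,1]$, is nonincreasing on $[0,1]$, and has $k(0)=1$. An
example is the normalized autocorrelation of a smooth, even, unimodal bump.
Put
\[
 D(x)=2\int_0^1\frac{1-k(ax)}{a}\,da.
\]
Let $V$ be the centered Gaussian process with $V(0)=0$ and
$\E(V(x)-V(y))^2=2D(x-y)$. It has smooth paths. For $|x|\geq1$ we have
$D(x)=2\log|x|+\text{const}$, so the stationary process $V'$ satisfies
\[
 \E\,V'(x)V'(0)=-2/x^2\qquad(|x|\geq1).
\]
This is the model of~\cite{flr}, with the same normalization, with no
large-scale cutoff, and with the small-scale cutoff specified by $k$. We use
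cutoffs of this form because they are the ones covered by~\cite{mrv}. Let $v$
be the Hopf--Cole solution of~\eqref{eq:burgers} if $\nu>0$, and the
Lax--Oleinik solution if $\nu=0$. We call $T=2\nu$ the temperature.

For an integer $N\geq1$ and $\lambda>0$, let $h_j(N,\lambda)$ be the $j$th
moment of $x_1$ under the probability density on $\R^N$ proportional to
\[
 \prod_{i<l}|x_i-x_l|^{2\lambda}\prod_i e^{-x_i^2/2}.
\]
This is a polynomial in $N$ and $\lambda$, as we recall in
Section~\ref{sec:jacobi}, so it is defined for all real arguments. The
following statement is the prediction of~\cite{flr}.

\begin{theorem}[Freezing transition]\label{thm:main}
For every $T\geq0$ and $x\in\R$, the variable $\sqrt t\,v(x,t)$ converges as
$t\to\infty$, in distribution and with all moments, to a law $\rho_T$ that does
not depend on $k$.
\begin{enumerate}
\item If $T\geq1$, then $\rho_T$ is the centered normal law of variance $1/T$.
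\item If $0\leq T\leq1$, then $\rho_T$ is the unique law with moments
$h_j(T,-1)$. Its variance is $2-T$, and its fourth cumulant is $-(1-T)^2$.
\end{enumerate}
In particular, the limit is Gaussian if and only if $\nu\geq1/2$.
\end{theorem}

The continuation in part~(2) does not exhibit a probability measure, and
in~\cite{flr} its cumulants were computed through order~16. We give a direct
description of the law and of all its moments. For $0\leq T\leq1$, let
\begin{equation}\label{eq:J}
 J_T=\begin{pmatrix}
 d_1&\sqrt{\gamma_1}&&\\
 \sqrt{\gamma_1}&d_2&\sqrt{\gamma_2}&\\
 &\sqrt{\gamma_2}&d_3&\ddots\\
 &&\ddots&\ddots
 \end{pmatrix}.
\end{equation}
Here the variables $d_i,\gamma_i$ are independent, $d_i$ is standard normal,
and $\gamma_i$ has the gamma distribution with shape $i-T$ and scale~1.
A gamma variable of shape zero is zero.

\begin{theorem}\label{thm:jacobi}
For $0\leq T\leq1$ and $j\geq0$,
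\begin{equation}\label{eq:spectral}
 h_j(T,-1)=\E\,(J_T^j)_{11}.
\end{equation}
These numbers are the moments of a unique probability measure. They vanish
for odd $j$, and $h_{2p}(T,-1)=a_{p,1}$, where $a_{0,n}=1$, $a_{p+1,0}=0$, and
\begin{equation}\label{eq:array}
 a_{p+1,n}=a_{p+1,n-1}+\Bigl(1+\frac{2p}{n}\Bigr)a_{p,n}
 +(n-T)\,a_{p,n+1}\qquad(p\geq0,\ n\geq1).
\end{equation}
\end{theorem}

We first write the velocity as the barycenter of a Gibbs measure and derive a
balance equation for independent samples from that measure. The singular terms
cancel when two samples are exchanged, as in Aomoto's proof of the Selberg
integral~\cite{aomoto}. This settles the case $T\geq1$. For $0<T<1$, we express
the moment series of the velocity as the mean of a ratio of two critical
averages. The main step is to consider all powers of this ratio, whose means
satisfy a closed recurrence. The resolvent of $J_T$ satisfies the same
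recurrence. Section~\ref{sec:inviscid} treats $T=0$ by showing that the limits
$T\to0$ and $t\to\infty$ commute.

\section{Velocities and Gibbs measures}

Since $V'$ is stationary, we may take $x=0$. Put
\[
 \eps=t^{-1/2},\qquad X(y)=-V(y/\eps),\qquad H(y)=X(y)-y^2/2.
\]
For $T>0$, let $G_{\eps,T}$ be the probability measure on $\R$ with density
proportional to $e^{H/T}$. We write $\av{\cdot}_{\eps,T}$ for the average over
independent samples $y,y_1,y_2,\ldots$ from this measure, and omit the subscripts
when they are clear. The symbol $\E$ averages over the potential. The
Hopf--Cole formula gives
\[
 \sqrt t\,v(0,t)=-m_{\eps,T},\qquad m_{\eps,T}=\av{y}_{\eps,T}.
\]
For $T=0$ the same formula holds with $m_{\eps,0}$ the maximizer of $H$. The
law of $H$ is invariant under $y\mapsto-y$, so the minus sign can be ignored.

We record a bound at fixed $\eps$. The process $X'$ is smooth and stationary,
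and the variance of $X(y)$ grows logarithmically. Hence
\[
 \Theta=\sup_y\frac{|X(y)|+|X'(y)|}{1+|y|}
\]
is finite by the Borel--Cantelli lemma, and has Gaussian tails by Fernique's
theorem. On $[-1,1]$ we have $H\geq-2\Theta-\frac12$. For
$|y|\geq16(1+\Theta)$ we have $H(y)\leq-y^2/4-2\Theta-\frac12$, so the Gibbs
density there is at most $e^{-y^2/(4T)}$. Thus
\begin{equation}\label{eq:apriori}
 \av{|y|^j}_{\eps,T}\leq C(1+\Theta)^j,
\end{equation}
where $C$ depends only on $j$ and an upper bound for $T$. These estimates
justify the integrations by parts below.

Let $f$ be a polynomial in $y_1,\ldots,y_n$. For $2\leq j\leq n+1$, let
$f^{(j)}$ be obtained by exchanging $y_1$ and $y_j$, and put
\[
 \Delta_jf=\frac{f-f^{(j)}}{y_1-y_j},\qquad
 \omega_j=1-k\Bigl(\frac{y_1-y_j}{\eps}\Bigr).
\]
Thus $\Delta_jf$ is a polynomial and $0\leq\omega_j\leq1$.

\begin{lemma}\label{lem:balance}
For all $\eps,T>0$,
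\begin{equation}\label{eq:balance}
 \E\av{y_1f}=T\,\E\av{\partial_1f}
 -\frac1T\sum_{j=2}^n\E\av{\omega_j\Delta_jf}
 +\frac nT\,\E\av{\omega_{n+1}\Delta_{n+1}f}.
\end{equation}
Consequently, $\sup_\eps\E\av{y^{2p}}_{\eps,T}<\infty$ for each $T>0$ and each
integer $p\geq0$.
\end{lemma}
\begin{proof}
Integration by parts in $y_1$ gives
$\av{y_1f}=T\av{\partial_1f}+\av{X'(y_1)f}$.
Suppose that $\xi$ is $X'$ or a finite difference of $X$, and write
$\Gamma(y,y')=\E\,\xi(y)X(y')$. Gaussian integration by parts gives
\begin{equation}\label{eq:gauss}
 \E\av{\xi(y_1)f}=\frac1T\,\E\Bigl\langle f\cdot
 \Bigl(\sum_{j=1}^n\Gamma(y_1,y_j)-n\,\Gamma(y_1,y_{n+1})\Bigr)\Bigr\rangle.
\end{equation}
The last term comes from the $n$ normalizing constants. Any summand of
$\Gamma(y,y')$ that depends only on $y$ cancels from~\eqref{eq:gauss}.

Put $D_\eps(r)=D(r/\eps)$, so that
$\E\,X(y)X(y')=D_\eps(y)+D_\eps(y')-D_\eps(y-y')$.
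For $\xi=X'$ we may therefore replace $\Gamma(y,y')$ by $-D_\eps'(y-y')$. The
function
\[
 D_\eps'(r)=\frac{2(1-k(r/\eps))}{r}
\]
is smooth and odd. The term $j=1$ vanishes, and for $j\geq2$ an exchange of
$y_1$ and $y_j$ gives
$\av{fD_\eps'(y_1-y_j)}=\av{\omega_j\Delta_jf}$. This
proves~\eqref{eq:balance}.

Now take $n=1$ and $f=y_1^{2p-1}$. Then $\Delta_2f$ is a sum of $2p-1$ monomials
of degree $2p-2$. H\"older's inequality gives
$\E\av{y^{2p}}\leq(2p-1)(T+T^{-1})\,\E\av{y^{2p-2}}$, and the last assertion
follows by induction.
\end{proof}

\section{The limiting measures}

Let $W$ be a copy of $V$, and let $Y_\eps$ be an independent centered
stationary Gaussian process with covariance
\[
 \E\,Y_\eps(r)Y_\eps(0)=2\int_1^{1/\eps}\frac{k(ar)}{a}\,da\qquad(0<\eps<1).
\]
The processes $X$ and $W+Y_\eps$ have the same increments in law. An additive
constant does not affect the Gibbs measure, so we may use either process.
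Put $\ell=\log(1/\eps)$ and $c_\eps=2\ell-\frac32\log\ell$.

We use three known results, applied to the process $Y_\eps/\sqrt2$. The
convergence of measures below is in law for the vague topology, as $\eps\to0$.
\begin{enumerate}
\item[(A)] For $T>1$, the measure $e^{Y_\eps/T-\ell/T^2}dy$ converges to a
random measure $M_T$~\cite{kahane}. The measure
$\sqrt\ell\,e^{Y_\eps-\ell}dy$ converges to a random measure
$M_1$~\cite{drsv1,drsv2}. Almost surely, these limits have full support and no
atoms.
\item[(B)] For $0<T<1$, the measure $\eps^{-1}e^{(Y_\eps-c_\eps)/T}dy$ converges
to a random measure $M_T$. It can be coupled with $M_1$ so that, for a constant
$C_T>0$ and all $f\geq0$,
\[
 \E\Bigl[\exp\Bigl(-\int f\,dM_T\Bigr)\Bigm|M_1\Bigr]
 =\exp\Bigl(-C_T\int f^T\,dM_1\Bigr).
\]
See~\cite[Theorem~2.2 and Corollary~2.3]{mrv}. In particular, $M_T$ has full
support.
\item[(C)] There are $C,c>0$ such that, for all small $\eps$ and all $b\geq0$,
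\[
 \Prob\Bigl(\bigl|\max_{[0,1]}Y_\eps-c_\eps\bigr|\geq b\Bigr)\leq Ce^{-cb}.
\]
This is~\cite[Theorem~1.1]{acosta}. Its hypotheses hold because
$Y_\eps/\sqrt2$ has covariance $-\log\max\{\eps,|r|\}+O(1)$ for $|r|\leq1$, and
its increments have variance $O(r^2/\eps^2)$.
\end{enumerate}

\begin{lemma}\label{lem:limit}
For each $T>0$ there is a random probability measure $G_T$, with averages
$\av{\cdot}_T$, such that
\begin{equation}\label{eq:limit}
 \E\av{f}_{\eps,T}\longrightarrow\E\av{f}_T\qquad(\eps\to0)
\end{equation}
for every continuous function $f(y_1,\ldots,y_n)$ of polynomial growth.
If $T\geq1$, then $G_T$ has no atoms. If $T<1$, then $G_T=S/S(\R)$ for a random
measure $S$ satisfying
\begin{equation}\label{eq:stable}
 \E\Bigl[\exp\Bigl(-\int f\,dS\Bigr)\Bigm|G_1\Bigr]
 =\exp\Bigl(-\int f^T\,dG_1\Bigr)\qquad(f\geq0).
\end{equation}
\end{lemma}
\begin{proof}
Put $Z_T(dy)=e^{(W(y)-y^2/2)/T}M_T(dy)$, with $W$ independent of $(M_T,M_1)$.
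For an integer $L\geq1$, choose a continuous $\chi_L\colon\R\to[0,1]$ that
equals one on $[-L,L]$ and vanishes outside $[-L-1,L+1]$. By (A) or (B), the
normalization of $\chi_LG_{\eps,T}$ converges in law to that of $\chi_LZ_T$.
Lemma~\ref{lem:balance} gives
\begin{equation}\label{eq:tail}
 \E\av{1-\chi_L}_{\eps,T}\leq C/L^2
\end{equation}
uniformly in $\eps$.

For $L'>L$, the ratio $\int\chi_L\,dZ_T\big/\int\chi_{L'}\,dZ_T$ is the limit in
law of $\av{\chi_L}/\av{\chi_{L'}}$, which lies between $\av{\chi_L}$ and one.
Its mean is therefore at least $1-C/L^2$. Letting $L'\to\infty$ shows that
$\Prob(Z_T(\R)=\infty)\leq C/L^2$ for every $L$. We can thus define
$G_T=Z_T/Z_T(\R)$.

The total variation distance between $G_{\eps,T}$ and the normalization of
$\chi_LG_{\eps,T}$ is at most $\av{1-\chi_L}$. By~\eqref{eq:tail},
$G_{\eps,T}$ converges in law to $G_T$ for the weak topology. This
gives~\eqref{eq:limit} for bounded $f$. The moment bounds in
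Lemma~\ref{lem:balance} extend it to functions of polynomial growth.

For $T\geq1$, the absence of atoms follows from (A). For $T<1$, condition on
$W$ and $M_1$. By (B), the Laplace functional of $Z_T$ is then
$\exp(-C_T\int f^T\,dZ_1)$. Hence $S=(C_TZ_1(\R))^{-1/T}Z_T$
satisfies~\eqref{eq:stable}.
\end{proof}

When the limit has no atoms, the cutoff disappears from the balance equation.

\begin{lemma}\label{lem:diffuse}
For $T\geq1$ and every polynomial $f(y_1,\ldots,y_n)$,
\begin{equation}\label{eq:diffuse}
 \E\av{y_1f}_T=T\,\E\av{\partial_1f}_T
 -\frac1T\sum_{j=2}^n\E\av{\Delta_jf}_T+\frac nT\,\E\av{\Delta_{n+1}f}_T.
\end{equation}
\end{lemma}
\begin{proof}
For $\eps\leq\delta$, the function $1-\omega_j$ is at most the indicator of the
closed set $\{|y_1-y_j|\leq\delta\}$. By weak convergence,
\[
 \limsup_{\eps\to0}\E\av{(1-\omega_j)^2}_{\eps,T}
 \leq\E\,G_T^{\otimes2}\{|y_1-y_2|\leq\delta\}.
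\]
The right side tends to zero with $\delta$, since $G_T$ has no atoms. By the
Cauchy--Schwarz inequality and the moment bounds, replacing each $\omega_j$
in~\eqref{eq:balance} by one causes an error that tends to zero. Now
apply~\eqref{eq:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put $m=\av{y}_T$ and take $f=y_2\cdots y_n$ in~\eqref{eq:diffuse}. Then
$\partial_1f=\Delta_{n+1}f=0$, while $\Delta_jf=-f/y_j$ for $2\leq j\leq n$.
Hence $\E m=0$ and
\[
 \E\,m^n=\frac{n-1}{T}\,\E\,m^{n-2}\qquad(n\geq2).
\]
These are the moments of the centered normal law of variance $1/T$. Since
$m_{\eps,T}^n=\av{y_1\cdots y_n}_{\eps,T}$, the result follows
from~\eqref{eq:limit}.
\end{proof}

\section{A recurrence for the frozen phase}

For $T<1$, two samples stay close with positive probability, and the factors
$\omega_j$ cannot be removed. We work instead with the critical measure $G_1$.
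Fix $0\leq T<1$, let $z$ be a formal variable, and put
\[
 \varphi(y)=(1-zy)^T,\qquad \psi(y)=(1-zy)^{T-1},\qquad
 A=\av{\varphi}_1,\qquad B=\av{\psi}_1.
\]
The series $A$ and $B$ have constant term one. Define
\[
 g=B/A,\qquad F_n=\E\,g^n\qquad(n\geq0).
\]
All expectations of series are taken coefficientwise. Each coefficient is a
polynomial in the moments of $G_1$, and so is integrable.

The next lemma is the Markov--Krein identity for a normalized stable measure;
see, for example,~\cite{jlp}. We include the short proof.

\begin{lemma}\label{lem:krein}
For $0<T<1$, we have $F_1=\sum_{j\geq0}z^j\,\E\bigl[\av{y}_T^{\,j}\bigr]$.
\end{lemma}
\begin{proof}
Condition on $G_1=\mu$, and let $\E_\mu$ denote the conditional expectation.
By~\eqref{eq:stable}, $S$ is obtained by placing the jumps of a $T$-stable
subordinator on $[0,1]$ at independent points of law $\mu$. Put $m=\av{y}_T$.
It suffices to show that $\sum_jz^j\,\E_\mu m^j=B/A$. On both sides, the
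coefficient of $z^j$ is a fixed polynomial in the first $j$ moments of $\mu$.
By truncation, we may assume that $\mu$ has compact support.

For small real $z$, equation~\eqref{eq:stable} shows that
\[
 S(\R)(1-zm)=\int(1-zy)\,S(dy)
\]
has the same law as $A^{1/T}S(\R)$. The logarithm of a positive stable variable
is integrable, so $\E_\mu\log(1-zm)=T^{-1}\log A$. Differentiating, and using
$z\,dA/dz=T(A-B)$, gives $\E_\mu(1-zm)^{-1}=B/A$.
\end{proof}

Write $\theta=z\,d/dz$. We determine $F_1$ by finding an equation for the whole
sequence $(F_n)$. It is an analogue of Forrester's differential-difference
equations for Selberg-type integrals~\cite{forrester}.

\begin{lemma}\label{lem:recurrence}
For $n\geq1$,
\begin{equation}\label{eq:recurrence}
 F_n-F_{n-1}=z^2\Bigl(\frac1n\,\theta F_n+F_n+(n-T)F_{n+1}\Bigr).
\end{equation}
The only sequence of power series satisfying these equations with $F_0=1$ is
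$F_n=\sum_{p\geq0}a_{p,n}z^{2p}$, where $a_{p,n}$ is given by~\eqref{eq:array}.
\end{lemma}
\begin{proof}
Let $i,j$ be nonnegative integers. Apply~\eqref{eq:diffuse} at temperature one,
coefficientwise in $z$, to a product $f$ over $1+i+j$ samples. The first sample
carries the factor $\psi$. Of the others, $i$ carry $\varphi$ and $j$ carry
$\psi$. There are three kinds of exchange.

\smallskip\noindent\emph{A sample carrying $\psi$.}
The exchange fixes $f$, so its contribution is zero.

\smallskip\noindent\emph{A sample carrying $\varphi$.}
Since $\varphi(y)=(1-zy)\psi(y)$,
\[
 \frac{\psi(y)\varphi(y')-\psi(y')\varphi(y)}{y-y'}=z\,\psi(y)\psi(y').
\]
Each such sample therefore contributes $-z\,\E[A^{i-1}B^{j+2}]$.

\smallskip\noindent\emph{The additional sample.}
Put $U=\av{(\psi(y_1)-\psi(y_2))/(y_1-y_2)}_1$. The last term
of~\eqref{eq:diffuse} contributes $(1+i+j)\,\E[A^iB^jU]$.

\smallskip
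Together these give
\begin{equation}\label{eq:ij}
 \E\bigl[A^iB^j\av{y\psi-\psi'}_1\bigr]
 =-iz\,\E\bigl[A^{i-1}B^{j+2}\bigr]+(1+i+j)\,\E\bigl[A^iB^jU\bigr].
\end{equation}
Because $A^i=\sum_l\binom il(A-1)^l$ and $z$ divides $A-1$, every coefficient
in~\eqref{eq:ij} is a polynomial in $i$. The identity therefore holds for
negative $i$ as well. Choose $j=n-1$ and $i=-n$. The term containing $U$
vanishes, and we obtain
\begin{equation}\label{eq:closed}
 \E\bigl[g^{n-1}A^{-1}\av{y\psi-\psi'}_1\bigr]=nzF_{n+1}.
\end{equation}

It remains to express the left side through $g$. Direct calculation gives
\[
 zy\psi=\psi-\varphi,\qquad
 \psi'=z\bigl(\theta\psi+(1-T)\psi\bigr),\qquad
 \theta\varphi=T(\varphi-\psi).
\]
The last identity implies $\theta B/A=\theta g+Tg(1-g)$. Hence
\[
 zA^{-1}\av{y\psi-\psi'}_1=g-1-z^2(\theta g+g-Tg^2).
\]
Multiplying~\eqref{eq:closed} by $z$ now gives~\eqref{eq:recurrence}.

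In~\eqref{eq:recurrence}, the coefficient of $z^l$ in $F_n-F_{n-1}$ is determined
by coefficients of $z^{l-2}$. Induction on $l$, and then on $n$, proves
uniqueness and shows that the odd coefficients vanish. The equations for the
even coefficients are~\eqref{eq:array}.
\end{proof}

\section{The Jacobi matrix}\label{sec:jacobi}

For $s\geq0$, let $J^{(s)}$ be the matrix~\eqref{eq:J} with $\gamma_i$ of shape
$s+i-1$. Thus $J_T=J^{(1-T)}$. Its formal resolvent at the first coordinate is
\[
 r_s=\sum_{j\geq0}z^j\bigl((J^{(s)})^j\bigr)_{11}.
\]

\begin{lemma}\label{lem:resolvent}
For $0\leq T\leq1$, the series $\E\,r_{1-T}^n$ satisfy~\eqref{eq:recurrence}.
\end{lemma}
\begin{proof}
For $P\in\R[x][[z]]$, let $P'$ be its derivative in $x$. With $r=r_s$, define
\[
 \delta_s(P)=\E\bigl[P(r)(r-1)-z^2P(r)(\theta r+r)
 -z^2r^3P'(r)-sz^2r^2P(r)\bigr].
\]
This expression is linear in $P$ over $\R[[z]]$. The assertion is that
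$\delta_{1-T}(x^{n-1})=0$ for $n\geq1$. We prove this for all $s$ at once by
relating $\delta_s$ to $\delta_{s+1}$.

Deleting the first row and column gives
\begin{equation}\label{eq:fraction}
 r=\frac{1}{1-zd-z^2\gamma q},
\end{equation}
where $d=d_1$, $\gamma=\gamma_1$, and $q$ is a copy of $r_{s+1}$ independent of
them. It follows that
\[
 r-1=r(zd+z^2\gamma q),\qquad
 \theta r+r=r^2+z^2\gamma r^2(\theta q+q).
\]
We also have $\partial_dr=zr^2$, $\partial_\gamma r=z^2qr^2$, and
$\partial_qr=z^2\gamma r^2$. For a polynomial $h$, the normal and gamma laws
satisfy
\begin{equation}\label{eq:stein}
 \E[d\,h(d)]=\E[h'(d)],\qquad
 \E[\gamma h(\gamma)]=\E[s\,h(\gamma)+\gamma h'(\gamma)].
\end{equation}
The first identity gives $\E[d\,r^n]=nz\,\E[r^{n+1}]$, and therefore
\begin{equation}\label{eq:defect}
 \delta_s(x^{n-1})
 =z^2\,\E\bigl[\gamma qr^n-sr^{n+1}-z^2\gamma r^{n+1}(\theta q+q)\bigr].
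\end{equation}

Now put $P(x)=\E\bigl[\gamma(1-zd-z^2\gamma x)^{-n-1}\bigr]$. By independence,
\begin{align*}
 \delta_{s+1}(P)=\E\bigl[&\gamma r^{n+1}(q-1)-z^2\gamma r^{n+1}(\theta q+q)\\
 &-z^2q^2\bigl((n+1)z^2\gamma^2qr^{n+2}+(s+1)\gamma r^{n+1}\bigr)\bigr].
\end{align*}
The gamma identity with $h=\gamma r^{n+1}$, applied with $d$ and $q$ fixed, turns
the second line into $-z^2\,\E[\gamma^2q^2r^{n+1}]$. The two identities
in~\eqref{eq:stein} with $h=r^{n+1}$ give
\[
 \E[\gamma r^{n+1}]=\E\bigl[sr^{n+1}+(n+1)z^2\gamma qr^{n+2}\bigr]
 =\E\bigl[sr^{n+1}+zd\,\gamma qr^{n+1}\bigr].
\]
Consequently,
\[
 \delta_{s+1}(P)=\E\bigl[\gamma qr^{n+1}(1-zd-z^2\gamma q)
 -sr^{n+1}-z^2\gamma r^{n+1}(\theta q+q)\bigr].
\]
By~\eqref{eq:fraction} and~\eqref{eq:defect}, we have
$\delta_s(x^{n-1})=z^2\delta_{s+1}(P)$.

Thus, if $z^l$ divides all values of all the maps $\delta_s$, then so does
$z^{l+2}$. Starting from $l=0$, we conclude that every $\delta_s$ is zero.
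\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jacobi}]
Take the $N\times N$ matrix of the form~\eqref{eq:J} with $\gamma_i$ of shape
$\lambda(N-i)$. Dumitriu and Edelman~\cite{de} proved that its eigenvalues have
the density defining $h_j(N,\lambda)$. They also proved that the squared first
coordinates of its unit eigenvectors are exchangeable and independent of the
eigenvalues. Hence $h_j(N,\lambda)$ is the mean of the $(1,1)$ entry of its
$j$th power.

Expand this entry as a sum over closed walks from~1. The mean weight of a walk
with $e_i$ steps from $i$ to $i+1$ is a product of normal moments and the rising
factorials $(\lambda(N-i))_{e_i}$. We may sum over walks on all positive
integers, since a walk that goes above $N$ has a zero factor at $i=N$. The sum
is then a polynomial in $N$ and $\lambda$. Substituting $N=T$ and $\lambda=-1$
changes the shapes to $i-T$ and proves~\eqref{eq:spectral}.
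Lemma~\ref{lem:resolvent} and the uniqueness argument in
Lemma~\ref{lem:recurrence} give the formula in terms of $a_{p,1}$.

Since $J_T$ is symmetric, the sequence~\eqref{eq:spectral} has positive
semidefinite Hankel matrices, and so is a moment sequence. There are at most
$9^p$ walks of length $2p$. By H\"older's inequality, each has mean weight at
most $(2p)^p$. Carleman's condition therefore gives uniqueness of the measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for $T>0$]
For $0<T<1$, Lemmas~\ref{lem:limit} and~\ref{lem:krein} show that
$\E\,m_{\eps,T}^j$ tends to the coefficient of $z^j$ in $F_1$. By
Lemma~\ref{lem:recurrence} and Theorem~\ref{thm:jacobi}, this coefficient is
$h_j(T,-1)$. These moments determine the law, so convergence in distribution
follows. For $T=1$ we have $\gamma_1=0$, and the assertion agrees with
part~(1). Finally,~\eqref{eq:array} gives
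\[
 a_{1,1}=2-T,\qquad a_{2,1}=11-10T+2T^2
\]
for all $0\leq T\leq1$. Hence $a_{2,1}-3a_{1,1}^2=-(1-T)^2$.
\end{proof}

The same argument proves the prediction in~\cite{flr} that the averaged Gibbs
measure freezes. For $0<T<1$, the description of $S$ in the proof of
Lemma~\ref{lem:krein} gives $\E\,G_T=\E\,G_1$. With $T=0$ in
Lemma~\ref{lem:recurrence} we have $A=1$, so $F_1$ is the moment series of
$\E\,G_1$. Thus $\E\,G_{\eps,T}$ converges to $\rho_0$ for every $0<T\leq1$.

\section{The inviscid case}\label{sec:inviscid}

To compare the maximizer of $H$ with its Gibbs averages, define the convex
functions
\[
 \Phi_T(x)=T\log\Bigl(\frac1\eps\int_\R e^{(H(y)+xy)/T}\,dy\Bigr),\qquad
 \Phi_0(x)=\max_y\bigl(H(y)+xy\bigr),
\]
and put $R_T=\Phi_T-\Phi_0$. Neither $R_T$ nor $\Phi_T'$ changes when a constant
is added to $X$. Since $X$ has stationary increments, completing the square
shows that $R_T(x)$ has the law of $R_T(0)$, and that $\Phi_T'(x)-x$ has the law
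of $m_{\eps,T}$.

Every maximizer in $\Phi_0(x)$ is a subgradient of $\Phi_0$ at $x$. The maximizer
is therefore unique for all but countably many $x$. By Fubini's theorem and
stationarity of the increments, it is almost surely unique at $x=0$. We denote
it by $y_*=m_{\eps,0}$. The constants $C,c$ below do not depend on $\eps$ or $T$.

\begin{lemma}\label{lem:peak}
For all small $\eps$, all $b\geq0$, and $0\leq h\leq\eps$,
\begin{gather}
 \Prob(|y_*|\geq b)\leq Ce^{-cb},\label{eq:ytail}\\
 \E\Bigl[H(y_*)-\frac{H(y_*+h)+H(y_*-h)}2\Bigr]\leq C\,\frac{h^2}{\eps^2}.
 \label{eq:curvature}
\end{gather}
\end{lemma}
\begin{proof}
Take $X=W+Y_\eps$, and put $\Xi_j=\max_{[j,j+1]}X-c_\eps$ for $j\in\mathbb Z$.
The variable $\sup_y|W(y)|/(1+|y|)$ has Gaussian tails. Together with (C), this
gives
\[
 \Prob\bigl(|\Xi_j|\geq b(1+|j|)\bigr)\leq Ce^{-cb}.
\]
If $y_*\in[j,j+1]$ and $j\neq0$, then
$\Xi_j-\Xi_0\geq\frac12(|j|-1)^2-\frac12$. This event has probability at most
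$Ce^{-c|j|}$, which proves~\eqref{eq:ytail}.

For the second bound, return to the normalization $X(0)=0$ and put
\[
 \xi(y)=X(y)-\frac{X(y+h)+X(y-h)}2,\qquad
 \Lambda(r)=\frac{D_\eps(r+h)+D_\eps(r-h)}2-D_\eps(r).
\]
Equation~\eqref{eq:gauss} with $n=1$ and $f=1$ gives
\[
 \E\av{\xi}_{\eps,T}=T^{-1}\E\av{\Lambda(0)-\Lambda(y_1-y_2)}_{\eps,T}.
\]
The second and fourth derivatives of $D$ are bounded. Hence
$|\Lambda|\leq Ch^2\eps^{-2}$ and $|\Lambda''|\leq Ch^2\eps^{-4}$. Since
$\Lambda$ is even,
\[
 |\Lambda(0)-\Lambda(r)|\leq Ch^2\eps^{-2}\min\{1,r^2/\eps^2\}.
\]
The function $k$ is the characteristic function of a law with a density. Thus
$k''(0)<0$ and $k(r)<1$ for $r\neq0$, so $1-k(r)\geq c\min\{1,r^2\}$. It follows
that
\[
 \E\av{\xi}_{\eps,T}\leq Ch^2\eps^{-2}\,T^{-1}\E\av{\omega_2}_{\eps,T}
 =Ch^2\eps^{-2}\,\E\,m_{\eps,T}^2.
\]
The equality is~\eqref{eq:balance} with $n=2$ and $f=y_2$.

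Let $T\to0$ with $\eps$ fixed. The Gibbs measure converges to the point mass at
$y_*$, and~\eqref{eq:apriori} allows us to pass to the limit on both sides.
By~\eqref{eq:ytail}, we obtain $\E\,\xi(y_*)\leq Ch^2\eps^{-2}$. The parabola
adds $h^2/2$ to the left side of~\eqref{eq:curvature}, so the bound follows.
\end{proof}

\begin{proposition}\label{prop:gap}
For every $\delta>0$,
\[
 \lim_{T\to0}\,\limsup_{\eps\to0}\,\Prob\bigl(|R_T(0)|>\delta\bigr)=0.
\]
\end{proposition}
\begin{proof}
Let $T\leq1/2$, and again take $X=W+Y_\eps$. Since $H\leq H(y_*)$,
\[
 R_T(0)\leq T\log\Bigl(\frac1\eps\int_\R e^{2(H(y)-H(y_*))}dy\Bigr)
 =T\log I_\eps+2T\bigl(c_\eps-H(y_*)\bigr),
\]
where $I_\eps=\eps^{-1}\int e^{2(H(y)-c_\eps)}dy$. By (B), the product
$I_\eps\av{\chi_L}_{\eps,1/2}$ converges in law for each $L$.
By~\eqref{eq:tail}, its second factor is at least $1/2$ with probability at
least $1-C/L^2$. Thus $I_\eps$ is tight as $\eps\to0$. Also
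$c_\eps-H(y_*)\leq\frac12-\Xi_0$, and $\Xi_0$ is tight. This bounds $R_T(0)$
above by $T$ times a tight variable that does not depend on $T$.

For the lower bound, restrict the integral defining $\Phi_T(0)$ to
$|y-y_*|\leq T\eps$. Jensen's inequality gives
\[
 R_T(0)\geq T\log(2T)
 -\frac1{2T\eps}\int_{-T\eps}^{T\eps}\bigl(H(y_*)-H(y_*+h)\bigr)\,dh.
\]
The subtracted term is nonnegative. By~\eqref{eq:curvature}, its mean is at most
$CT^2$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2) for $T=0$]
For $x>0$, convexity of $\Phi_0$ and $\Phi_T$ gives
\[
 y_*\leq\frac{\Phi_0(x)-\Phi_0(0)}x
 \leq\Phi_T'(x)+\frac{|R_T(0)|+|R_T(x)|}x.
\]
Hence, for every real $b$,
\[
 \Prob(y_*>b+2x)\leq\Prob(m_{\eps,T}\geq b)
 +2\,\Prob\bigl(|R_T(0)|>x^2/2\bigr).
\]
We know that $m_{\eps,T}$ converges in law to $\rho_T$ for $T>0$. The moments of
$\rho_T$ are polynomials in $T$ on $[0,1]$, so $\rho_T$ converges weakly to
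$\rho_0$ as $T\to0$. Letting $\eps\to0$ and then $T\to0$, we obtain from
Proposition~\ref{prop:gap} that
\[
 \limsup_{\eps\to0}\Prob(y_*>b+2x)\leq\rho_0\bigl([b,\infty)\bigr).
\]
Both $\rho_0$ and the law of $y_*$ are symmetric, so the corresponding bound
holds for the lower tails. Since $b$ and $x>0$ are arbitrary, $y_*$ converges in
law to $\rho_0$. By~\eqref{eq:ytail}, all its moments converge as well.
\end{proof}

\end{document}
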